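\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\cp}{\capp_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\clB}{\overline{B}}

\begin{document}

\title{A short proof of the Cartan property\\
for the $p$-fine topology on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Let $1<p<\infty$ and let $X$ be a complete metric space with a doubling
measure and a $p$-Poincar\'e inequality.
Bj\"orn, Bj\"orn and Latvala proved a weak Cartan property on $X$, involving
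two $p$-superharmonic functions, and deduced that no topology coarser than the
$p$-fine one makes all $p$-superharmonic functions continuous.
We give a simpler proof, consisting of one energy comparison, Sobolev's
inequality and an induction.
It produces a single function, and so gives the full Cartan property
in the theory based on upper gradients.
The necessity of the Wiener criterion follows as well.}

\section{Introduction}

This paper gives a short route to the basic link between
$p$-thin sets and $p$-superharmonic functions on a metric space $X$.
Here $1<p<\infty$, the space is complete, and it carries a doubling measure $\mu$
for which a $p$-Poincar\'e inequality holds.
Superharmonic functions are those defined through upper gradients,
and the prefix $p$ will mostly be omitted.

The fine topology is defined by a Wiener integral of capacities.
That superharmonic functions on metric spaces are finely continuous
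is due to J.~Bj\"orn~\cite{JB-pfine} and Korte~\cite{Korte}.
Bj\"orn--Bj\"orn--Latvala~\cite[Theorem~1.1]{BBL1} showed that no coarser
topology will do, and thus obtained the following theorem.

\begin{thm} \label{thm-coarsest}
Among the topologies on $X$ in which every superharmonic function on every
open subset of $X$ is continuous, the fine topology is the coarsest one.
\end{thm}

The substance of their proof is the \emph{weak Cartan property}
\cite[Theorem~5.1]{BBL1}: if $E$ is thin at $x_0\notin E$, then near $x_0$ there
are two superharmonic Newtonian functions $u$ and $u'$, with values in $[0,1]$,
such that $\max\{u,u'\}$ equals $1$ on $E$ and is less than $1$ at $x_0$.
We prove this with $u'=u$.

\begin{thm}[Cartan property] \label{thm-Cartan}
If $E\subset X$ is thin at $x_0\notin E$, then there are a ball $B$ with centre
$x_0$ and a superharmonic function $u\in\Np(B)$ such that
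\[
0\le u\le1, \quad u(x_0)<1 \quad\text{and}\quad u=1 \text{ in } E\cap B.
\]
\end{thm}

On unweighted $\R^n$ the Cartan property is due to
Kilpel\"ainen--Mal\'y~\cite{KiMa}, and on weighted $\R^n$ to
Mikkonen~\cite{Mikkonen}.
Bj\"orn--Bj\"orn--Latvala~\cite{BBL2} obtained it for Cheeger superharmonic
functions, which form a different class and come with an equation.
For upper gradients it was proved in~\cite{BBL1} at points of positive capacity.
The general case was left open in~\cite{BBL1} and~\cite{BBL2}, together with
the necessity part of the Wiener criterion
(see also Bj\"orn--Hansevi~\cite{BH}),
and we know of no later solution of either problem.

The proof in~\cite{BBL1} splits $E$ into two sets, each of which avoids a
sequence of annuli.
In those annuli the potentials are estimated by the weak Harnack inequalities
for sub- and superminimizers.
The estimates are then passed from scale to scale by localizing and comparing
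obstacle problems, which leads to an infinite product.
None of these steps occurs below.
We work with one potential, compare its energy with that of an explicit
competitor, and apply Sobolev's inequality.
Nothing from~\cite{BBL1} or~\cite{BBL2} is used.
Like~\cite{BBL1}, we quote from the earlier theory the existence of capacitary
potentials and the fine continuity of superharmonic functions.
The latter plays no role in the proof of Theorem~\ref{thm-Cartan}.

The method has clear predecessors.
Raising the level while shrinking the ball, with an integrability exponent
slightly above $p-1$, is the iteration of Kilpel\"ainen--Mal\'y~\cite{KiMa}.
Closest to our argument is Mal\'y~\cite{Maly}, who estimated subsolutions of
quasilinear equations in $\R^n$ directly by the Wiener integral, using cut-off
functions that vanish on the thin set; see also Mal\'y--Ziemer~\cite{MZ}.
The use of convexity in place of an equation in Caccioppoli inequalities is taken
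from Kinnunen--Martio~\cite{KiMa03} and Bj\"orn--Marola~\cite{BM}.
What we add is the observation that these ideas fit together without any equation,
and a form of the argument in which one weight does all the work and all the
levels are fixed in advance.

Sections~\ref{sect-prelim} and~\ref{sect-fine} list the definitions and the
quoted results.
Theorem~\ref{thm-Cartan} is proved in Section~\ref{sect-Cartan}.
In Section~\ref{sect-cons} we deduce Theorem~\ref{thm-coarsest},
the characterizations of thinness from~\cite[Theorem~1.2]{BBL1},
and the necessity of the Wiener criterion.

\section{Notation and preliminaries}
\label{sect-prelim}

Proofs of the facts in this section can be found in
Bj\"orn--Bj\"orn~\cite[Chapters~1--6]{BBbook}.
Throughout, $1<p<\infty$ and $(X,d)$ is a complete metric space with more than
one point.
Balls are open, and $\sigma B(x,r)=B(x,\sigma r)$.
The complete Borel measure $\mu$ is \emph{doubling}, that is,
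$0<\mu(2B)\le C\mu(B)<\infty$ for all balls $B$.
Closed bounded sets are then compact.

A Borel function $g\ge0$ is an \emph{upper gradient} of $f$ if
$|f(x)-f(y)|\le\int_\gamma g\,ds$ for each nonconstant rectifiable curve
$\gamma$ with endpoints $x$ and $y$.
We assume the \emph{$p$-Poincar\'e inequality}: for some $\lambda\ge1$,
\[
\frac{1}{\mu(B)}\int_B|f-f_B|\,d\mu
\le C\diam B\,\biggl(\frac{1}{\mu(\lambda B)}\int_{\lambda B}g^p\,d\mu\biggr)^{1/p}
\]
for all balls $B$, integrable $f$ and upper gradients $g$ of $f$,
where $f_B$ is the mean of $f$ over $B$.
Constants denoted by $C$ depend only on $p$ and on the constants in these
two assumptions.

The \emph{Newtonian space} $\Np(X)$ consists of the everywhere defined
functions $f\in L^p(X)$ having an upper gradient in $L^p(X)$.
The minimal $p$-weak upper gradient of $f$ is denoted by $g_f$.
For open $\Om$, the space $\Np_0(\Om)$ consists of those $f\in\Np(X)$ which
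vanish outside $\Om$.
The Sobolev capacity is $C_p(E)=\inf\int_X(|f|^p+g_f^p)\,d\mu$, where
$f\in\Np(X)$ and $f\ge1$ on $E$.
The abbreviation q.e.\ means outside a set $E$ with $C_p(E)=0$.
Such sets have measure zero.

The bounded functions in $\Np(X)$ form an algebra, which is closed under
composition with Lipschitz functions vanishing at $0$.
If $f_1$ and $f_2$ are such functions and $\Phi\in C^1(\R^2)$, then
\begin{align}
g_{f_1}&=g_{f_2} \quad\text{a.e.\ in } \{f_1=f_2\}, \label{eq-local}\\
g_{\Phi(f_1,f_2)}&\le|\partial_1\Phi(f_1,f_2)|\,g_{f_1}
   +|\partial_2\Phi(f_1,f_2)|\,g_{f_2} \quad\text{a.e.} \label{eq-chain}
\end{align}
The second formula is the ordinary chain rule, applied along $p$-almost every
curve; see \cite[Lemma~2.14]{BBbook}.
We also need \emph{Sobolev's inequality} \cite[Theorems~4.21 and~5.51]{BBbook}.
There is $\kappa>1$, depending on the same data as $C$, such that
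\begin{equation} \label{eq-Sob}
\biggl(\frac{1}{\mu(B)}\int_B|f|^{\kappa p}\,d\mu\biggr)^{1/\kappa}
\le\frac{Cr^p}{\mu(B)}\int_B g_f^p\,d\mu
\end{equation}
whenever $B=B(x,r)$, $r<\frac14\diam X$ and $f\in\Np_0(B)$.

The \emph{variational capacity} of $E\subset\Om$ is
\[
\cp(E,\Om)=\inf\biggl\{\int_X g_f^p\,d\mu:
   f\in\Np_0(\Om) \text{ and } f\ge1 \text{ on } E\biggr\}.
\]
It increases with $E$ and decreases with $\Om$.
By Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}
(or \cite[Theorem~6.19]{BBbook}), if $\Om$ is bounded and
$\overline{E}\subset\Om$, then
\begin{equation} \label{eq-outer}
\cp(E,\Om)=\inf\{\cp(G,\Om): G \text{ is open and } E\subset G\subset\Om\}.
\end{equation}

\section{Superharmonic functions and the fine topology}
\label{sect-fine}

Let $G$ be a nonempty bounded open set with $C_p(X\setm G)>0$.
For Lipschitz $f$, we denote by $H_Gf$ the function which is continuous in $G$
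and minimizes $\int_G g_v^p\,d\mu$ among all $v$ with $v-f\in\Np_0(G)$.
Any other minimizer agrees with it a.e.\ in $G$.
A lower semicontinuous function $u:\Om\to(-\infty,\infty]$, not identically
$\infty$ in any component of the open set $\Om$, is \emph{superharmonic} if
$H_Gf\le u$ in $G$ for all such $G\Subset\Om$ and all Lipschitz $f$ with
$f\le u$ on $\partial G$.

The next result is a special case of the theory of the obstacle problem in
Kinnunen--Martio~\cite{KiMa02}; see also \cite[Chapters~7--9]{BBbook}.
The function $u$ is called the \emph{capacitary potential} of $E$ in $B$.

\begin{thm} \label{thm-pot}
Let $B$ be a ball of radius less than $\frac14\diam X$ and let
$E\subset\frac12B$.
Then there is $u\in\Np_0(B)$ such that $0\le u\le1$, $u=1$ q.e.\ in $E$, and
\begin{equation} \label{eq-min}
\int_X g_u^p\,d\mu\le\int_X g_{\tilde u}^p\,d\mu
\quad\text{for all } \tilde u\in\Np_0(B) \text{ with } \tilde u\ge1
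\text{ q.e.\ in } E.
\end{equation}
Moreover, $u$ is superharmonic in $B$ and
\begin{equation} \label{eq-reg}
u(x)=\lim_{\rho\to0}\essinf_{B(x,\rho)}u \quad\text{for all } x\in B.
\end{equation}
\end{thm}

For $E\subset X$, $x\in X$ and $R>0$, put
\[
W(E,x,R)=\int_0^R\biggl(\frac{\cp(E\cap B(x,\rho),B(x,2\rho))}
  {\cp(B(x,\rho),B(x,2\rho))}\biggr)^{1/(p-1)}\frac{d\rho}{\rho}.
\]
The quotient is read as $1$ if its denominator vanishes,
which by~\eqref{eq-Sob} does not happen for $\rho<\frac18\diam X$.
The set $E$ is \emph{thin} at $x$ if $W(E,x,1)<\infty$,
and in that case $W(E,x,R)\to0$ as $R\to0$.
A set is \emph{finely open} if its complement is thin at each of its points.
These sets form the \emph{fine topology}, which contains all open sets.

\begin{thm}[J.~Bj\"orn~\cite{JB-pfine}, Korte~\cite{Korte}] \label{thm-finecont}
A superharmonic function in an open set is finely continuous there.
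\end{thm}

\section{The Cartan property}
\label{sect-Cartan}

Fix $x_0\in X$ and $0<r<\frac1{16}\diam X$.
For $j=0,1,\ldots$ and $F\subset4B_j$, write
\[
r_j=2^{-j}r,\quad B_j=B(x_0,r_j) \quad\text{and}\quad
a_j(F)=\biggl(\frac{r_j^p\cp(F,4B_j)}{\mu(B_j)}\biggr)^{1/(p-1)}.
\]
If $r_j<\rho<2r_j$, then $\clB_j\subset B(x_0,\rho)$ and
$B(x_0,2\rho)\subset4B_j$, and a Lipschitz cut-off function shows that
$\cp(B(x_0,\rho),B(x_0,2\rho))\le C\mu(B_j)/r_j^p$.
The monotonicity of the capacity therefore gives, for every $E\subset X$,
\begin{equation} \label{eq-sum}
\sum_{j=0}^\infty a_j(E\cap\clB_j)\le CW(E,x_0,2r).
\end{equation}
Theorem~\ref{thm-Cartan} will follow quickly from the next estimate.

\begin{prop} \label{prop-est}
If $u$ is the capacitary potential of $E\subset B_2$ in $B_1$, then
\[
u(x_0)\le C\sum_{j=0}^\infty a_j(E\cap B_j).
\]
\end{prop}

We prove it using two lemmas, in which $E$ and $u$ are as in the proposition.
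With $\kappa$ from~\eqref{eq-Sob}, let $s=p\kappa/(p-1+\kappa)$.
Then
\begin{equation} \label{eq-exp}
1<s<\min\{p,\kappa\} \quad\text{and}\quad q:=s(p-1)=\kappa(p-s).
\end{equation}
Given a level $l\ge0$ and a step $\de>0$, we set
\[
v=\frac{(u-l)_+}{\de},\quad w=(v^{1-s/p}-1)_+ \quad\text{and}\quad
m=\min\{v^q,\de^{1-p}\}.
\]
Note that $v\le1/\de$.
Where $v>1$ we have $w^p\le v^{p-s}\le v^{p-1}\le m$, and elsewhere $w=0$.
Thus
\begin{equation} \label{eq-w}
w^p\le m \quad\text{in } X.
\end{equation}

\begin{lem} \label{lem-energy}
If $\zeta\in\Np(X)$, $0\le\zeta\le1$ and $\zeta=0$ on $E$, then
\[
\int_X g_{\zeta w}^p\,d\mu\le C\int_X m\,g_\zeta^p\,d\mu.
\]
\end{lem}

\begin{proof}
Let $h(t)=t^{-s}+\de$ and $f(t)=\int_1^{\max\{t,1\}}h(\tau)\,d\tau$.
The point of this weight is that on $A:=\{v>1\}\subset B_1$ we have both
\begin{equation} \label{eq-weight}
0\le f(v)\le\frac{1}{s-1}+1 \quad\text{and}\quad h(v)^{1-p}\le m.
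\end{equation}
Put $\eps=1/(1+\de)$ and
\[
\tilde v=v-\eps\zeta^pf(v),\qquad \tilde u=u-\de\eps\zeta^pf(v).
\]
Then $\tilde u\in\Np_0(B_1)$, and $\tilde u=u$ on $E$ and outside $A$.
On $A$ we have $u=l+\de v$ and $\tilde u=l+\de\tilde v$.
Hence \eqref{eq-min} and~\eqref{eq-local} yield
\begin{equation} \label{eq-compare}
\int_A g_v^p\,d\mu\le\int_A g_{\tilde v}^p\,d\mu.
\end{equation}
On $A$, the function $\theta:=\eps\zeta^ph(v)$ takes values in $[0,1]$.
Since $f$ is $C^1$ on $[1,\infty)$, \eqref{eq-local} and~\eqref{eq-chain} give
\[
g_{\tilde v}\le(1-\theta)g_v+\eps p\zeta^{p-1}f(v)g_\zeta
\quad\text{a.e.\ in } A.
\]
Where $\zeta>0$, the last term equals $\theta\cdot pf(v)g_\zeta/(\zeta h(v))$,
and where $\zeta=0$ it vanishes.
By the convexity of $t\mapsto t^p$ and~\eqref{eq-weight},
\[
g_{\tilde v}^p\le(1-\theta)g_v^p+\eps p^pf(v)^ph(v)^{1-p}g_\zeta^p
\le(1-\theta)g_v^p+C\eps m\,g_\zeta^p \quad\text{a.e.\ in } A.
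\]
Insert this into~\eqref{eq-compare}, cancel the finite integral
$\int_Ag_v^p\,d\mu$ and divide by $\eps$ to get
\[
\int_A\zeta^ph(v)g_v^p\,d\mu\le C\int_X m\,g_\zeta^p\,d\mu.
\]
Finally, $g_w^p\le v^{-s}g_v^p\le h(v)g_v^p$ a.e.\ in $A$ and $g_w=0$
a.e.\ outside $A$.
The lemma now follows from $g_{\zeta w}\le\zeta g_w+wg_\zeta$ and~\eqref{eq-w}.
\end{proof}

\begin{lem} \label{lem-step}
There is $K\ge1$, depending on the same data as $C$, with the following property.
If $j\ge0$, $l\ge0$ and $b>0$ satisfy
\begin{equation} \label{eq-hyp}
a_j(E\cap B_j)\le b \quad\text{and}\quad
\int_{B_j\setm B_{j+1}}(u-l)_+^q\,d\mu\le b^q\mu(B_j),
\end{equation}
then
\[
\int_{B_{j+1}}(u-l-2Kb)_+^q\,d\mu\le\Bigl(\frac b2\Bigr)^q\mu(B_{j+1}).
\]
\end{lem}

\begin{proof}
Let $\de=Kb$, with $K\ge1$ to be chosen. The constants $C$ below do not depend
on $K$.
Take a Lipschitz function $0\le\eta\le1$ with $\eta=1$ in $B_{j+1}$,
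$\eta=0$ outside $B_j$, and $g_\eta\le(2/r_j)\chi_{B_j\setm B_{j+1}}$ a.e.
By the first condition in~\eqref{eq-hyp}, there is $\psi\in\Np_0(4B_j)$ such that
$0\le\psi\le1$, $\psi=1$ on $E\cap B_j$ and
$\int_Xg_\psi^p\,d\mu\le2b^{p-1}\mu(B_j)/r_j^p$.
Then $\zeta=\eta(1-\psi)$ vanishes on $E$ and $g_\zeta\le g_\eta+g_\psi$ a.e.
Let
\[
z=\zeta w+\de^{(1-p)/p}\psi\in\Np_0(4B_j).
\]
By~\eqref{eq-w}, $z\ge(1-\psi)w+\psi w=w$ in $B_{j+1}$.
Lemma~\ref{lem-energy}, \eqref{eq-hyp} and $q>p-1$ give
\begin{align*}
\int_Xg_z^p\,d\mu
&\le C\int_Xv^qg_\eta^p\,d\mu+C\de^{1-p}\int_Xg_\psi^p\,d\mu\\
&\le C(K^{-q}+K^{1-p})\frac{\mu(B_j)}{r_j^p}
\le CK^{1-p}\frac{\mu(B_j)}{r_j^p}.
\end{align*}
Where $v>2$ we have $v^{1-s/p}\le Cw$, so $(v-2)_+^q\le Cw^{\kappa p}$
by~\eqref{eq-exp}.
As $(u-l-2\de)_+=\de(v-2)_+$, Sobolev's inequality~\eqref{eq-Sob} in $4B_j$
and the doubling property show that
\[
\frac{1}{\mu(B_{j+1})}\int_{B_{j+1}}(u-l-2\de)_+^q\,d\mu
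\le\frac{C\de^q}{\mu(4B_j)}\int_{4B_j}z^{\kappa p}\,d\mu
\le CK^{(s-\kappa)(p-1)}b^q.
\]
Since $s<\kappa$, we can fix $K$ so large that the right-hand side is at most
$(b/2)^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-est}]
Write $a_j=a_j(E\cap B_j)$ and let $\eps>0$.
Define
\[
b_0=a_0+\eps,\quad b_{j+1}=a_{j+1}+\tfrac12b_j,\quad
l_0=0 \quad\text{and}\quad l_{j+1}=l_j+2Kb_j.
\]
Then $b_j\ge a_j$ and $\sum_{j=0}^\infty b_j=2\eps+2\sum_{j=0}^\infty a_j$.
Condition~\eqref{eq-hyp} holds for $j=0$, with $l=l_0$ and $b=b_0$,
because $u=0$ outside $B_1$.
If it holds for some $j$, with $l=l_j$ and $b=b_j$, then Lemma~\ref{lem-step} gives
\[
\int_{B_{j+1}}(u-l_{j+1})_+^q\,d\mu\le b_{j+1}^q\mu(B_{j+1}),
\]
and so it holds for $j+1$.
The last inequality is thus true for all $j$, and it implies that
\[
\essinf_{B_{j+1}}u\le l_{j+1}+b_{j+1}\le2K\sum_{i=0}^\infty b_i
=4K\biggl(\eps+\sum_{i=0}^\infty a_i\biggr).
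\]
Let $j\to\infty$, use~\eqref{eq-reg}, and let $\eps\to0$.
\end{proof}

The potential of $E$ equals $1$ only q.e.\ in $E$.
To remove the exceptional set we pass to an open superset, as is done in
Heinonen--Kilpel\"ainen--Martio~\cite[Lemma~12.11]{HKM} and in~\cite{BBL1}.

\begin{proof}[Proof of Theorem~\ref{thm-Cartan}]
Let $C_0$ be the constant in Proposition~\ref{prop-est}.
By~\eqref{eq-sum}, we can choose $r$ so small that
$C_0\sum_{j}a_j(E\cap\clB_j)<1$.
By~\eqref{eq-outer}, there are open sets $G_j$ with
$E\cap\clB_j\subset G_j\subset4B_j$ and $C_0\sum_{j}a_j(G_j)<1$.
The closed sets $\clB_j\setm G_j$ shrink to $x_0$, and hence
\[
G:=B_2\setm\biggl(\{x_0\}\cup\bigcup_{j=0}^\infty(\clB_j\setm G_j)\biggr)
\]
is open. Moreover, $E\cap B_2\subset G$ and $G\cap B_j\subset G_j$ for all $j$.
Let $u$ be the capacitary potential of $G$ in $B_1$.
Proposition~\ref{prop-est} gives $u(x_0)<1$.
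As $u=1$ a.e.\ in the open set $G$, \eqref{eq-reg} shows that $u=1$ everywhere
in $G$. So $B=B_2$ and $u|_B$ are as required.
\end{proof}

\section{Consequences of the Cartan property}
\label{sect-cons}

\begin{proof}[Proof of Theorem~\ref{thm-coarsest}]
By Theorem~\ref{thm-finecont}, the fine topology has the stated property.
Let $\mathcal T$ be any topology with this property.
It contains all open sets.
Indeed, $\chi_{B(x,\rho)}$ is locally constant, and thus superharmonic, in
$\{y:d(y,x)\ne\rho\}$, so $x\in V\subset B(x,2\rho)$ for some $V\in\mathcal T$.

Now let $U$ be finely open and $x_0\in U$.
Theorem~\ref{thm-Cartan}, applied to $E=X\setm U$, provides $B$ and $u$ such that
\[
x_0\in\{x\in B:u(x)<1\}\subset U.
\]
The set in the middle belongs to $\mathcal T$.
As $x_0\in U$ was arbitrary, $U\in\mathcal T$.
\end{proof}

The next corollary contains \cite[Theorem~1.2]{BBL1}, where two functions
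appear in~(e).

\begin{cor}
For $E\subset X$ and $x_0\in\overline{E}\setm E$, the statements below are
equivalent:
\begin{enumerate}
\item[\rm(a)] $E$ is thin at $x_0$;
\item[\rm(b)] $x_0$ lies outside the fine closure of $E$;
\item[\rm(c)] $X\setm E$ contains a finely open set containing $x_0$;
\item[\rm(d)] $v(x_0)<\liminf_{E\ni x\to x_0}v(x)$ for some maximum $v$ of
finitely many functions which are superharmonic near $x_0$;
\item[\rm(e)] the inequality in {\rm(d)} holds for one bounded nonnegative
superharmonic function $v$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm-Cartan} gives (a) $\Rightarrow$ (e), and
(e) $\Rightarrow$ (d) is clear.
If (d) holds, choose $c$ and a ball $B\ni x_0$ so that $v(x_0)<c<v$ in $E\cap B$.
By Theorem~\ref{thm-finecont}, the set $\{x\in B:v(x)<c\}$ is finely open,
which gives~(c).
Finally, (b) $\Leftrightarrow$ (c) holds in any topology, and
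(c) $\Rightarrow$ (a) because subsets of thin sets are thin.
\end{proof}

We finish with a by-product of Proposition~\ref{prop-est}.
Let $\Om$ be a nonempty bounded open set with $C_p(X\setm\Om)>0$.
A point $x_0\in\partial\Om$ is \emph{regular} if $H_\Om f(x)\to f(x_0)$ as
$\Om\ni x\to x_0$, for every Lipschitz $f$.
By Bj\"orn--Bj\"orn~\cite[Theorem~6.1]{BB06}, $x_0$ is regular for $\Om$ if and
only if it is regular for $\Om\cap B(x_0,\rho)$, where $\rho>0$ is arbitrary.

\begin{cor}
If $X\setm\Om$ is thin at $x_0\in\partial\Om$, then $x_0$ is not regular.
\end{cor}

\begin{proof}
With the notation of Section~\ref{sect-Cartan}, let $u$ be the capacitary
potential of $E=\clB_3\setm\Om$ in $B_1$.
For small $r$, Proposition~\ref{prop-est} and~\eqref{eq-sum} give $u(x_0)<1$.
Let $D=B_1\setm E$, and let $f$ be Lipschitz with $f=1$ on $E$ and $f=0$
outside $B_1$.
Then $u=f$ q.e.\ outside $D$, so $u=H_Df$ a.e.\ in $D$ by~\eqref{eq-min}.
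Suppose that $x_0$ is regular for $\Om$.
As $D\cap B_3=\Om\cap B_3$, it is then regular for $D$, and so $H_Df(x)\to1$
as $D\ni x\to x_0$.
Since also $u=1$ a.e.\ in $E$, \eqref{eq-reg} gives $u(x_0)=1$, a contradiction.
\end{proof}

The converse is due to Bj\"orn--MacManus--Shanmugalingam~\cite{BMS} and
J.~Bj\"orn~\cite{JB-pfine}.
The Wiener criterion is therefore valid for $p$-harmonic functions based on
upper gradients.
For Cheeger $p$-harmonic functions it was obtained by
J.~Bj\"orn~\cite{JB-Matsue}.

\begin{thebibliography}{99}

\bibitem{BB06} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.},
Boundary regularity for $p$-harmonic functions and solutions of the obstacle
problem on metric spaces, {\it J. Math. Soc. Japan} {\bf 58} (2006), 1211--1232.

\bibitem{BBbook} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.},
{\it Nonlinear Potential Theory on Metric Spaces},
EMS Tracts in Mathematics {\bf 17}, European Math. Soc., Z\"urich, 2011.

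\bibitem{BBL1} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Latvala, V.},
The weak Cartan property for the $p$-fine topology on metric spaces,
{\it Indiana Univ. Math. J.} {\bf 64} (2015), 915--941. arXiv:1310.8101.

\bibitem{BBL2} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Latvala, V.},
The Cartan, Choquet and Kellogg properties for the fine topology on metric spaces,
{\it J. Anal. Math.} {\bf 135} (2018), 59--83. arXiv:1410.5167.

\bibitem{BBS} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Shanmugalingam, N.},
Quasicontinuity of Newton--Sobolev functions and density of Lipschitz functions
on metric spaces, {\it Houston J. Math.} {\bf 34} (2008), 1197--1211.

\bibitem{BH} {\sc Bj\"orn, A.} and {\sc Hansevi, D.},
Boundary regularity for $p$-harmonic functions and solutions of obstacle problems
on unbounded sets in metric spaces,
{\it Anal. Geom. Metr. Spaces} {\bf 7} (2019), 179--196. arXiv:1905.04798.

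\bibitem{BM} {\sc Bj\"orn, A.} and {\sc Marola, N.},
Moser iteration for (quasi)minimizers on metric spaces,
{\it Manuscripta Math.} {\bf 121} (2006), 339--366.

\bibitem{JB-Matsue} {\sc Bj\"orn, J.},
Wiener criterion for Cheeger $p$-harmonic functions on metric spaces,
in {\it Potential Theory in Matsue}, Adv. Stud. Pure Math. {\bf 44},
pp. 103--115, Math. Soc. Japan, Tokyo, 2006.

\bibitem{JB-pfine} {\sc Bj\"orn, J.},
Fine continuity on metric spaces,
{\it Manuscripta Math.} {\bf 125} (2008), 369--381.

\bibitem{BMS} {\sc Bj\"orn, J., MacManus, P.} and {\sc Shanmugalingam, N.},
Fat sets and pointwise boundary estimates for $p$-harmonic functions in metric
spaces, {\it J. Anal. Math.} {\bf 85} (2001), 339--369.

\bibitem{HKM} {\sc Heinonen, J., Kilpel\"ainen, T.} and {\sc Martio, O.},
{\it Nonlinear Potential Theory of Degenerate Elliptic Equations},
2nd ed., Dover, Mineola, NY, 2006.

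\bibitem{KiMa} {\sc Kilpel\"ainen, T.} and {\sc Mal\'y, J.},
The Wiener test and potential estimates for quasilinear elliptic equations,
{\it Acta Math.} {\bf 172} (1994), 137--161.

\bibitem{KiMa02} {\sc Kinnunen, J.} and {\sc Martio, O.},
Nonlinear potential theory on metric spaces,
{\it Illinois J. Math.} {\bf 46} (2002), 857--883.

\bibitem{KiMa03} {\sc Kinnunen, J.} and {\sc Martio, O.},
Sobolev space properties of superharmonic functions on metric spaces,
{\it Results Math.} {\bf 44} (2003), 114--129.

\bibitem{Korte} {\sc Korte, R.},
A Caccioppoli estimate and fine continuity for superminimizers on metric spaces,
{\it Ann. Acad. Sci. Fenn. Math.} {\bf 33} (2008), 597--604.

\bibitem{Maly} {\sc Mal\'y, J.},
Pointwise estimates of nonnegative subsolutions of quasilinear elliptic equations
at irregular boundary points,
{\it Comment. Math. Univ. Carolin.} {\bf 37} (1996), 23--42.

\bibitem{MZ} {\sc Mal\'y, J.} and {\sc Ziemer, W. P.},
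{\it Fine Regularity of Solutions of Elliptic Partial Differential Equations},
Amer. Math. Soc., Providence, RI, 1997.

\bibitem{Mikkonen} {\sc Mikkonen, P.},
{\it On the Wolff Potential and Quasilinear Elliptic Equations Involving Measures},
Ann. Acad. Sci. Fenn. Math. Diss. {\bf 104} (1996).

\end{thebibliography}
\end{document}
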